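\documentclass[reqno,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\E{{\mathbb{E}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Matrices over an Arbitrary Set Rarely Share a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a set of $N$ complex numbers and let $n\geq 3$ be fixed. We prove that for every $t\in\C$, at most $N^{n^2-n+2-4/(n+1)+o(1)}$ of the $n\times n$ matrices with entries in $A$ have determinant $t$. The exponent is optimal for $n=3$, and for every $n$ it exceeds the optimal one by less than $1$. This improves a result of Shkredov and Shparlinski \cite{SS}, in which the saving over the total number of matrices stays below $N^2$ in every dimension. The main case is $t\neq0$, which we treat by comparing the hyperplane spanned by $n-1$ of the rows with its translate through the last row. The comparison uses successive minima for subsets of an arbitrary Cartesian product in $\C^n$.
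\end{abstract}

\section{Introduction}
How often the determinant can take a prescribed value is a basic question in both number theory and random matrix theory. Much is known for integer matrices of fixed dimension \cite{DRS,Kat}, and for singular sign matrices of growing dimension \cite{KKS,BVW,Tik}. Arithmetic applications have led to the same question for sparser sets of entries, such as the values of a polynomial \cite{BL,MOS}, where there is no lattice to work with. Shkredov and Shparlinski \cite{SS} studied the case in which nothing is known about the set of entries except its size $N$. Among matrices with entries in an arithmetic progression, a given determinant occurs with frequency at most about $N^{-n}$. For arbitrary sets, their bounds do not reach $N^{-2}$, however large $n$ is. We show that the frequency is $O(N^{2-n})$ for every set of complex numbers. Thus the arithmetic of the entries can change the exponent only by a bounded amount.

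The proof rests on a substitute for the geometry of numbers. A hyperplane that contains many integer points of a box contains short independent differences, and few hyperplanes can do so. The same reasoning applies to any Cartesian product, provided that the length of a difference is replaced by the number of points in a cell containing both of its ends. We use it in two ways. It shows that the span of $n-1$ rows is seldom rich in points of $A^n$. It also shows that a span with few points seldom has a rich translate. A nonzero determinant confines the last row to one translate, so these two facts together bound the number of solutions.

\section{Previous Results}
\subsection{Matrices with a Given Determinant}
For a finite set $A\subset\C$ and $t\in\C$, write
$$
D_n(A,t):=\big|\{X\in A^{n\times n}:\det X=t\}\big|.
$$
The trivial bound is $D_n(A,t)\leq n|A|^{n^2-1}$. For the integers, the true order was found by Duke, Rudnick and Sarnak when $t\neq0$, and by Katznelson when $t=0$.

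\begin{theorem}[\cite{DRS,Kat}]
Fix $n\geq2$ and an integer $t$. The number of $n\times n$ integer matrices of norm at most $N$ and determinant $t$ has order $N^{n^2-n}$ if $t\neq0$, and order $N^{n^2-n}\log N$ if $t=0$.
\end{theorem}

For an arbitrary set of size $N$ and $n=2$, the Szemer\'edi--Trotter theorem \cite{ST,Toth} gives $D_2(A,t)=O(N^{8/3})$ for $t\neq0$, while the trivial bound is sharp for $t=0$. In higher dimensions, the strongest result we know of is the following.

\begin{theorem}[\cite{SS}, Theorem 1.1]\label{SSthm}
There is a small absolute constant $\eta>0$ such that the following holds for every set $A\subset\R$ of size $N$. Uniformly in $t\in\R$,
$$
D_3(A,t)=O(N^{15/2}),\qquad D_n(A,t)=O(N^{n^2-2+2/n})\quad(n\geq4).
$$
Uniformly in $t\neq0$,
$$
D_3(A,t)=O(N^{59/8-\eta}),\qquad D_n(A,t)=O(N^{n^2-13/8-\eta})\quad(n\geq4).
$$
\end{theorem}

One may also forget the product structure and regard $A^n$ as a set of $m=N^n$ vectors. Do \cite{Do} showed that $m$ vectors in $\R^n$ form $O(m^{n-n/(n^2-n+1)+\varepsilon})$ bases of determinant one. This again saves only a bounded power of $N$. Farber, Ray and Smorodinsky \cite{FRS} obtained $O(m^{n-n/(n+1)})$ for the columns of a totally positive matrix, but such vectors are in general position, and the points of $A^n$ are not. These results leave the following question.

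\begin{problem}\label{prob}
Determine the largest $\delta_n$ such that $D_n(A,t)\leq|A|^{n^2-\delta_n+o(1)}$ for all $A$ and $t$. In particular, is $\delta_n$ asymptotic to $n$, as the integer case suggests?
\end{problem}

\subsection{Rich Flats}
A set of $m$ points in $\R^n$ can span many rich hyperplanes simply because it contains a rich line. General bounds, such as those of Elekes and T\'oth \cite{ET}, therefore assume non-degeneracy and have an additional term that dominates for very rich flats. These difficulties disappear for homogeneous sets, which are evenly spread over a cube. For such sets, Solymosi and T\'oth \cite{SolToth} bounded the number of spanned $s$-flats with at least $k$ points by $O(m^{s+1}/k^{n+1})$. {\L}aba and Solymosi \cite{LS} studied the analogous question for pseudoflats. For the integer grid, the bound corresponds to Schmidt's count of rational subspaces of bounded height \cite{Schmidt}.

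A real Cartesian product behaves like a homogeneous set once each factor is cut into intervals. This device is also used in \cite{SS}. For products of two sets of complex numbers, substitutes were developed by Solymosi and Tardos \cite{SolTar} and by Solymosi and de Zeeuw \cite{SdZ}.

\section{Main Results}
We solve Problem \ref{prob} for $n=3$, and up to an additive error less than $1$ for all $n$.

\begin{theorem}\label{Main}
For every $n\geq3$ there is a constant $C_{\ref{Main}}$, depending only on $n$, such that for every set $A\subset\C$ of size $N\geq2$ and every $t\in\C$,
$$
D_n(A,t)\leq C_{\ref{Main}}\,N^{\,n^2-n+2-\frac{4}{n+1}}\,(\log N)^{C_{\ref{Main}}}.
$$
\end{theorem}

The same bound holds in any field of characteristic zero, since the subfield generated by $A$ and $t$ embeds in $\C$.

\begin{remark}
Let $A=\{2,4,\dots,2^N\}$. At least $c_nN^{n^2-n+1}$ matrices over $A$ have their second row proportional to their first. Together with Theorem \ref{Main}, this gives
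$$
n-2+\frac{4}{n+1}\leq\delta_n\leq n-1 .
$$
In particular $\delta_3=2$, so the exponent $15/2$ in Theorem \ref{SSthm} is replaced by the optimal value $7$. For $n\geq4$ we do not determine $\delta_n$ exactly.
\end{remark}

\begin{remark}
Excluding $t=0$ cannot improve the exponent by as much as $2$. Indeed, most matrices over $\{1,\dots,N\}$ are nonsingular when $N$ is large, and their determinants take $O(N^n)$ values. Hence some $t\neq0$ occurs at least $c_nN^{n^2-n}$ times.
\end{remark}

In probabilistic terms, Theorem \ref{Main} is an anti-concentration bound that depends on the entries only through their largest atom.

\begin{corollary}\label{Random}
Let $n\geq3$ and $0<p\leq1/2$. Let $X$ be an $n\times n$ random matrix with independent complex entries, none of which takes any value with probability greater than $p$. Then
$$
\sup_{t\in\C}\P(\det X=t)\leq C_{\ref{Random}}\,p^{\,n-2+\frac4{n+1}}\,\big(\log(1/p)\big)^{C_{\ref{Random}}},
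$$
where $C_{\ref{Random}}$ depends only on $n$.
\end{corollary}

One ingredient of the proof is a version of the bound of \cite{SolToth} for arbitrary Cartesian products of complex numbers.

\begin{definition}
An \emph{$s$-flat} is a complex affine subspace of $\C^n$ of dimension $s$. A flat $G$ is \emph{spanned} by a set $P$ if it is the affine hull of $G\cap P$.
\end{definition}

\begin{theorem}\label{Flats}
Let $n\geq1$ and $N\geq2$, and let $P=A_1\times\dots\times A_n$, where each $A_j\subset\C$ has at most $N$ elements. For $0\leq s\leq n$ and $k>0$, let $\mathcal G$ be the family of $s$-flats that are spanned by $P$ and contain at least $k$ of its points. Then
$$
\sum_{G\in\mathcal G}|G\cap P|\leq C_{\ref{Flats}}\,\frac{N^{n(s+1)}}{k^n}\,(\log N)^{C_{\ref{Flats}}},
$$
where $C_{\ref{Flats}}$ depends only on $n$.
\end{theorem}

The proofs below are self-contained and use no external incidence theorem.

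\section{Notation}
Logarithms are to base $2$. A \emph{dyadic} number is one of $1,2,4,\dots$. In the proofs, $N$ is only an upper bound for the sizes of the sets, so we may assume that $N\geq2$ is dyadic. We put
$$
M:=N^n.
$$
The letter $C$, with or without a subscript, denotes a constant depending only on $n$. The same applies to the constants implied by $O(\cdot)$. We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\leq C(\log N)^CY$.

For dyadic $\lambda$, a \emph{grid of side $\lambda$} is a product $A_1\times\dots\times A_n\subset\C^n$ with $|A_j|\leq\lambda$ for all $j$. The number $\lambda$ is regarded as part of the data. A grid of side $\lambda$ has at most $\lambda^n$ points.

\section{Proof of Theorem \ref{Flats}}
As in \cite{SolToth}, we look for points that span a given flat and lie in small cells. The first task is to construct the cells.

\subsection{Partitioning a Set of Complex Numbers}
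We use a quadtree in place of the intervals that are available on the real line.

\begin{lemma}[Cells in the Plane]\label{cells}
Let $A\subset\C$ be finite and let $q\geq1$. There is a partition of $A$ into at most $4|A|/q+1$ cells, and a number $\sigma(Z)>0$ for each cell $Z$, with the following properties.
\begin{enumerate}[(i)]
\item Each cell $Z$ has at most $q$ points and diameter at most $\sigma(Z)$.
\item A closed disc of radius $\delta\geq0$ meets $O(1)$ cells with $\sigma(Z)\geq\delta/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enclose $A$ in a half-open square $S_0$. Divide it into four equal half-open squares, and repeat until a generation is reached in which every square has at most one point of $A$. Now visit the squares one generation at a time, from the smallest to the largest. If the current square contains more than $q/4$ unassigned points, make these points a cell. At $S_0$, make any unassigned points a cell, whatever their number. Let $\sigma(Z)$ be the diameter of the square at which $Z$ was created.

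All cells but at most one have more than $q/4$ points, which bounds their number. A square that has been visited contains at most $q/4$ unassigned points. Each square has four children, so no cell has more than $q$ points. This proves (i).

Part (ii) is clear if $\delta=0$ or if $\delta/n$ exceeds the diameter of $S_0$. Otherwise, consider the generation of squares with diameter in $(\delta/2n,\delta/n]$, subdividing further if necessary. The disc meets $O(1)$ of these squares. Let $S$ be one of them. A cell that meets $S$ and has $\sigma(Z)\geq\delta/n$ was created at a square containing $S$. After one such cell is created, no point of $S$ remains unassigned. Hence at most one such cell meets $S$.
\end{proof}

\begin{lemma}[Flats Meet Few Subgrids]\label{crossing}
Let $B$ be a grid of side $\lambda$, and let $R\leq\lambda$ be dyadic. There is a partition $\Pi(B,R)$ of $B$ into grids of side $\lambda/R$ such that, for each $d$, every $d$-flat meets at most $C_{\ref{crossing}}R^d$ of them. We may take $\Pi(B,1)=\{B\}$.
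\end{lemma}

\begin{proof}
Let $R\geq2$. Apply Lemma \ref{cells} to each factor of $B$ with $q=\lambda/R$. This produces at most $5R$ cells in each factor. Let $\Pi(B,R)$ consist of the products of these cells, and fix a point $a(Z)$ in every cell $Z$.

Let $G$ be a $d$-flat, where we may assume that $d\geq1$. Take an $n\times d$ matrix whose columns span the direction of $G$, and denote its maximal minors by $\Delta_I$, where $I\subset\{1,\dots,n\}$ and $|I|=d$. Suppose that $Z_1\times\dots\times Z_n$ contains a point $z\in G$. Choose $I$ to maximize
$$
|\Delta_I|\Big/\prod_{i\in I}\sigma(Z_i).
$$
Then $\Delta_I\neq0$, so $G$ is given by equations $z_j=b_j+\sum_{i\in I}c_{ji}z_i$ for $j\notin I$. By Cramer's rule and the choice of $I$,
$$
|c_{ji}|=\frac{|\Delta_{(I\setminus\{i\})\cup\{j\}}|}{|\Delta_I|}\leq\frac{\sigma(Z_j)}{\sigma(Z_i)}.
$$
Consequently, for each $j\notin I$,
$$
\Big|z_j-b_j-\sum_{i\in I}c_{ji}\,a(Z_i)\Big|\leq\sum_{i\in I}|c_{ji}|\,\sigma(Z_i)\leq n\,\sigma(Z_j).
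$$
The first inequality places $z_j$ in a disc that is determined by $G$, $I$ and $(Z_i)_{i\in I}$. The second inequality and Lemma \ref{cells}(ii) then leave $O(1)$ choices for $Z_j$. There are at most $\binom nd(5R)^d$ choices for $I$ and $(Z_i)_{i\in I}$, and the lemma follows.
\end{proof}

We fix one such partition $\Pi(B,R)$ for every $B$ and $R$.

\subsection{Successive Minima}
Let $P$ be a grid of side $N$. We need the next lemma in two settings, which we distinguish by a parameter $e$.
\begin{itemize}
\item In the \emph{affine setting}, $e=0$ and $\langle S\rangle$ is the affine hull of $S$. Every nonempty $Q\subset P$ is called \emph{admissible}.
\item In the \emph{linear setting}, $e=1$ and $\langle S\rangle$ is the linear span of $S$. A nonempty $Q\subset P\setminus\{0\}$ is called \emph{admissible} if no two of its points are proportional.
\end{itemize}
In either setting, an admissible set $Q$ has $\dim\langle Q\rangle=e$ exactly when it is a single point. The numbers $N/\rho_j$ below play the role of successive minima, and part (b) plays the role of Minkowski's second theorem.

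\begin{lemma}[Successive Minima]\label{minima}
In either setting there is a set $\Theta$ of \emph{types}, with $|\Theta|\lesssim1$, that has the following properties. Each type $\theta$ specifies an integer $s\geq0$, numbers $\rho_1,\dots,\rho_s\geq1$, and sets
$$
B_j(x,\theta)\subset P,\qquad |B_j(x,\theta)|\leq(2N/\rho_j)^n\qquad(x\in P,\ 1\leq j\leq s).
$$
Every admissible $Q$ can be partitioned into sets $Q_\theta$, $\theta\in\Theta$, so that the following hold whenever $Q_\theta\neq\emptyset$.
\begin{enumerate}[(a)]
\item We have $s=\dim\langle Q\rangle-e$. For every $x\in Q_\theta$ there are points $y_j\in Q\cap B_j(x,\theta)$ such that $\langle x,y_1,\dots,y_s\rangle=\langle Q\rangle$.
\item We have $|Q_\theta|\leq C_{\ref{minima}}\,\rho_1^{\,e}\,(\rho_1\cdots\rho_s)$. For $s=0$, the right side is read as $C_{\ref{minima}}$.
\end{enumerate}
\end{lemma}

\begin{remark}
The sets $B_j(x,\theta)$ do not depend on $Q$. This is what allows us to count flats.
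\end{remark}

\begin{proof}
A type is a sequence $\theta=(d_0,\dots,d_m;R_1,\dots,R_m)$, where $n\geq d_0>\dots>d_m=e$ are integers and $R_1,\dots,R_m\geq2$ are dyadic numbers with product at most $N$. There are $O((\log N)^n)$ types.

Given $\theta$ and $x\in P$, put $P_0=P$. For $1\leq u\leq m$, let $P_u$ be the member of $\Pi(P_{u-1},R_u)$ containing $x$, and let $P_u'$ be the member of $\Pi(P_{u-1},R_u/2)$ containing $x$. Set $s=d_0-e$, and define
$$
\rho_j:=R_1\cdots R_u,\qquad B_j(x,\theta):=P_u'\qquad\text{for }d_u-e<j\leq d_{u-1}-e.
$$
Then $B_j(x,\theta)$ is a grid of side $2N/\rho_j$, as required.

Now let $Q$ be admissible and let $x\in Q$. We choose the type of $x$ step by step, starting from $d_0=\dim\langle Q\rangle$. Suppose that $d_{u-1}=\dim\langle Q\cap P_{u-1}\rangle$ is greater than $e$. Let $R_u$ be the least dyadic number for which
$$
d_u:=\dim\langle Q\cap P_u\rangle<d_{u-1}.
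$$
Such a number exists because a grid of side $1$ containing $x$ equals $\{x\}$, and it is at least $2$. We stop when $d_m=e$, at which point $Q\cap P_m=\{x\}$. Let $Q_\theta$ be the set of points that receive the type $\theta$.

By the minimality of $R_u$, we have $\langle Q\cap P_u'\rangle=\langle Q\cap P_{u-1}\rangle$. We can therefore pass from $\langle Q\cap P_u\rangle$ to $\langle Q\cap P_{u-1}\rangle$ by adding $d_{u-1}-d_u$ points of $Q\cap P_u'$. Doing this for $u=m,\dots,1$ proves (a).

For (b), we count the chains $P_0,\dots,P_m$ that arise from points of $Q_\theta$. Once $P_{u-1}$ is known, $P_u$ must meet the $d_{u-1}$-flat $\langle Q\cap P_{u-1}\rangle$. By Lemma \ref{crossing}, there are $O(R_u^{d_{u-1}})$ choices for it. The last grid $P_m$ determines $x$. Finally, for $s\geq1$,
$$
\rho_1=\prod_{u=1}^mR_u\qquad\text{and}\qquad\rho_1\cdots\rho_s=\prod_{u=1}^mR_u^{\,d_{u-1}-e},
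$$
so that $\prod_uR_u^{d_{u-1}}=\rho_1^{\,e}(\rho_1\cdots\rho_s)$.
\end{proof}

\subsection{Proof of Theorem \ref{Flats}}
\begin{proof}
For each $G\in\mathcal G$, apply Lemma \ref{minima} in the affine setting to $Q=G\cap P$. Assign to $G$ a type $\theta$ with $|Q_\theta|\geq|Q|/|\Theta|$. By (b), every type that is assigned satisfies $\rho_1\cdots\rho_s\gtrsim k$.

Fix such a type, and consider the pairs $(x,G)$ in which $G$ is assigned $\theta$ and $x\in(G\cap P)_\theta$. By (a), such a pair is determined by $x$ together with points $y_j\in B_j(x,\theta)$. The number of pairs is therefore at most
$$
M\prod_{j=1}^s(2N/\rho_j)^n\lesssim M^{s+1}k^{-n}.
$$
Each $G$ lies in at least $|G\cap P|/|\Theta|$ of these pairs. Summing over the types completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Main}}
From now on $P=A^n$. As in the work of Kahn, Koml\'os and Szemer\'edi \cite{KKS}, we sort the subspaces spanned by the rows according to the number of points they contain.

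\subsection{Spans of Rows are Seldom Rich}
\begin{definition}
Let $P'\subset P\setminus\{0\}$, let $1\leq r\leq n-1$, and let $\kappa$ be dyadic. Define $\mathcal T_r(P',\kappa)$ to be the set of linearly independent $r$-tuples of points of $P'$ whose linear span $H$ satisfies
$$
\kappa\leq|H\cap P'|<2\kappa.
$$
\end{definition}

\begin{lemma}[Completing a Subspace]\label{complete}
Let $W$ be a linear subspace of dimension $l\leq r$. Then $O(M^{r-l}\kappa^l)$ tuples in $\mathcal T_r(P',\kappa)$ have a span that contains $W$.
\end{lemma}

\begin{proof}
The span $H$ is generated by $W$ and some $r-l$ members of the tuple. There are $O(M^{r-l})$ choices for these members and their positions, and they determine $H$. Each of the other $l$ members lies in $H\cap P'$.
\end{proof}

We prove two bounds on the size of $\mathcal T_r(P',\kappa)$. For the first, we cut $P$ into slices that avoid the origin.

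\begin{lemma}[Rich Spans via Slices]\label{slices}
We have $|\mathcal T_r(P',\kappa)|\lesssim M^r\,N/\kappa$.
\end{lemma}

\begin{proof}
We may assume that $\kappa>N$. A \emph{slice} is a set $\Sigma=\{z\in P:z_j=c\}$, where $1\leq j\leq n$ and $c\in A\setminus\{0\}$. There are at most $nN$ slices, and they cover $P'$. Each is a grid of side $N$ in a copy of $\C^{n-1}$ that misses the origin.

Put $k=\kappa/(2nN)$. Consider the triples $(\Sigma,G,z)$ in which $\Sigma$ is a slice, $G$ is a flat spanned by $\Sigma$ with $|G\cap\Sigma|\geq k$, and $z\in G\cap\Sigma$. By Theorem \ref{Flats} in dimension $n-1$, the number of triples with $\dim G=s$ is
$$
\lesssim N\,(M/N)^{s+1}(N/\kappa)^{n-1}.
$$

Let $H$ be the span of a tuple in $\mathcal T_r(P',\kappa)$. The slices with $|H\cap\Sigma|<k$ cover at most $\kappa/2$ points of $H\cap P'$. For each of the other slices, take $G$ to be the affine hull of $H\cap\Sigma$. This gives at least $\kappa/2$ triples with $G\subset H$.

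On the other hand, if $\dim G=s$, then the linear span of $G$ has dimension $s+1$, because $0\notin G$. So $G\subset H$ forces $s+1\leq r$, and by Lemma \ref{complete} it holds for $O(M^{r-s-1}\kappa^{s+1})$ tuples. Counting in both ways, we obtain
$$
\kappa\,|\mathcal T_r(P',\kappa)|\lesssim\sum_{s=0}^{r-1}N\,M^r\Big(\frac{\kappa}{N}\Big)^{(s+1)-(n-1)}\lesssim NM^r,
$$
since $s+1\leq n-1$ and $\kappa>N$.
\end{proof}

The factor $N$ in Lemma \ref{slices} cannot be removed. If $A$ is a geometric progression, then the line through the origin and a typical point of $P$ already contains a number of points of order $N$. Our second bound takes account of this effect.

\begin{definition}
The \emph{weight} $w(x)$ of a point $x\in P\setminus\{0\}$ is the number of nonzero multiples of $x$ that lie in $P$. For dyadic $K$, put
$$
P_K:=\{x\in P\setminus\{0\}:w(x)<2K\}.
$$
\end{definition}

A multiple of $x$ is determined by one coordinate at which $x$ is nonzero. Hence $1\leq w(x)\leq N$.

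\begin{lemma}[Rich Spans via Sampling]\label{sampling}
We have $|\mathcal T_{n-1}(P_K,\kappa)|\lesssim M^{n-1}(K/\kappa)^{1/2}$.
\end{lemma}

\begin{proof}
Write $\mathcal T=\mathcal T_{n-1}(P_K,\kappa)$ and $U=\kappa/K$. We may assume that $U\geq16$. Every line through the origin contains fewer than $2K$ points of $P_K$. Independently for each such line, select at most one of these points, in such a way that each point is selected with probability $1/(2K)$. Let $Q$ be the set of selected points.

Fix a tuple in $\mathcal T$, with span $H$. Then $|Q\cap H|$ is a sum of independent indicator variables, one for each line in $H$ that meets $P_K$. Its mean is at least $U/2\geq8$, and its variance is at most its mean. By Chebyshev's inequality,
$$
\P\big(|Q\cap H|\geq U/4\big)\geq1/2.
$$
When this event occurs, apply Lemma \ref{minima} in the linear setting to $Q\cap H$, and assign to the tuple a type $\theta$ with $|(Q\cap H)_\theta|\geq U/(4|\Theta|)$. The span of $Q\cap H$ has dimension between $2$ and $n-1$. So by (a) and (b), any type that can be assigned satisfies
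\begin{equation}\label{type}
1\leq s\leq n-2\qquad\text{and}\qquad\rho_1\,(\rho_1\cdots\rho_s)\gtrsim U.
\end{equation}
Let $T_\theta$ be the number of tuples that are assigned $\theta$. Then $|\mathcal T|\leq2\sum_\theta\E T_\theta$.

Fix a type satisfying \eqref{type} and an integer $l$ with $1\leq l\leq s$. Let $Y$ be the number of linearly independent sequences $(x,y_1,\dots,y_l)$ of points of $Q$ with $y_j\in B_j(x,\theta)$ for all $j\leq l$. Linearly independent points lie on different lines through the origin, so they are selected independently. Therefore
$$
\E Y\leq(2K)^{-l-1}M\prod_{j=1}^l(2N/\rho_j)^n\lesssim\frac{(M/K)^{l+1}}{(\rho_1\cdots\rho_l)^n}.
$$
By (a), the span of a tuple that is assigned $\theta$ contains at least $U/(4|\Theta|)$ of these sequences, one for each $x\in(Q\cap H)_\theta$. By Lemma \ref{complete}, each sequence lies in the span of $O(M^{n-2-l}\kappa^{l+1})$ tuples. Thus $UT_\theta\lesssim YM^{n-2-l}\kappa^{l+1}$, and taking expectations gives
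$$
\E T_\theta\lesssim M^{n-1}\frac{U^l}{(\rho_1\cdots\rho_l)^n}.
$$
Multiply the bounds for $l=1$ and $l=s$, and apply \eqref{type}. We find that
$$
(\E T_\theta)^2\lesssim M^{2(n-1)}U^{s+1-n}\leq M^{2(n-1)}U^{-1}.
$$
Taking square roots and summing over the types proves the lemma.
\end{proof}

\subsection{Rich Translates}
Consider a nonsingular matrix with rows $x_1,\dots,x_n\in P$, and let $H$ be the span of $x_1,\dots,x_{n-1}$. Define dyadic numbers $K,\kappa_0,\kappa_1$ by
$$
K\leq\max_{i<n}w(x_i)<2K,\qquad\kappa_0\leq|H\cap P_K|<2\kappa_0,\qquad\kappa_1\leq|(x_n+H)\cap P|<2\kappa_1.
$$
Let $\mathcal E=\mathcal E(K,\kappa_0,\kappa_1)$ be the class of all nonsingular matrices with these parameters, whatever their determinant. There are $O((\log N)^3)$ nonempty classes. The first $n-1$ rows of a matrix in $\mathcal E$ form a tuple in $\mathcal T_{n-1}(P_K,\kappa_0)$.

\begin{lemma}[Counting via the Last Row]\label{translate}
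Let $t\neq0$, and let $E_t$ be the number of matrices in $\mathcal E$ with determinant $t$. Then
$$
E_t\lesssim\frac{M^n\,\kappa_0^{\,n-1}}{K\,\kappa_1^{\,n}}.
$$
\end{lemma}

\begin{proof}
We first bound the size of the whole class. For a matrix in $\mathcal E$, let $G$ be the affine hull of $(x_n+H)\cap P$, and let $s=\dim G\leq n-1$. For each $s$, Theorem \ref{Flats} gives $\lesssim M^{s+1}\kappa_1^{-n}$ choices for the pair $(x_n,G)$. The span $H$ contains the $s$-dimensional subspace $G-x_n$. By Lemma \ref{complete}, there are then $O(M^{n-1-s}\kappa_0^s)$ choices for the other rows. Summing over $s$, we obtain
$$
|\mathcal E|\lesssim M^n\kappa_0^{\,n-1}\kappa_1^{-n}.
$$

Now take a matrix in $\mathcal E$ with determinant $t$, and choose $i<n$ with $w(x_i)\geq K$. Replace $x_i$ by any nonzero multiple $\alpha x_i\in P$. This changes neither $H$ nor the weights, so the new matrix also lies in $\mathcal E$. Its determinant is $\alpha t$. Since $t\neq0$, the new matrix and the index $i$ determine $\alpha$, and hence the original matrix. It follows that $KE_t\leq(n-1)|\mathcal E|$.
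\end{proof}

\subsection{Proof of Theorem \ref{Main}}
It remains to balance the count for poor translates against the count for rich ones. This step goes back to the bound of Pach and Sharir \cite{PS} for triangles of unit area.

\begin{proof}
Suppose first that $t\neq0$. Fix a class $\mathcal E(K,\kappa_0,\kappa_1)$ and put $T=|\mathcal T_{n-1}(P_K,\kappa_0)|$. Once the first $n-1$ rows are chosen, the equation $\det X=t$ confines the last row to a single translate of $H$. Hence
$$
E_t\leq2\kappa_1T.
$$
Raise this to the power $n$ and multiply by the bound of Lemma \ref{translate}. The parameter $\kappa_1$ cancels, leaving
$$
E_t^{\,n+1}\lesssim T^n\,\frac{M^n\kappa_0^{\,n-1}}{K}.
$$
We estimate $n-2$ of the factors $T$ by Lemma \ref{slices}, and the remaining two by Lemma \ref{sampling}. This gives
$$
E_t^{\,n+1}\lesssim M^{n(n-1)}\Big(\frac N{\kappa_0}\Big)^{n-2}\frac K{\kappa_0}\cdot\frac{M^n\kappa_0^{\,n-1}}{K}=M^{n^2}N^{n-2}=N^{n^3+n-2}.
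$$
Since
$$
\frac{n^3+n-2}{n+1}=n^2-n+2-\frac4{n+1},
$$
summing over the classes proves the theorem for $t\neq0$.

Now let $t=0$. At most $nM^{n-1}$ matrices have a zero row. In any other singular matrix, some row lies in the span of $r$ other rows that are linearly independent, where $1\leq r\leq n-1$. By Lemma \ref{slices}, the number of such matrices is
$$
\lesssim\sum_{r=1}^{n-1}\ \sum_{\kappa\leq M\text{ dyadic}}|\mathcal T_r(P\setminus\{0\},\kappa)|\cdot\kappa\cdot M^{n-r-1}\lesssim N^{n^2-n+1}.
$$
This is within the stated bound, because $4/(n+1)\leq1$ for $n\geq3$.
\end{proof}

\section{Proof of Corollary \ref{Random}}
\begin{proof}
Put $N=\lfloor1/p\rfloor\geq2$. We first write the law of an entry $\xi$ as a mixture of uniform distributions on sets of size $N$. Fix a Borel isomorphism $\phi:\C\to\R$, and let $g$ be the quantile function of $\phi(\xi)$. Then $\xi$ has the law of $\phi^{-1}\big(g((u+j)/N)\big)$, where $u$ is uniform on $(0,1)$ and $j$ is independent and uniform on $\{0,\dots,N-1\}$. The function $g$ is nondecreasing, and its intervals of constancy have length at most $1/N$. So for almost every $u$, the $N$ values $g((u+j)/N)$ are distinct.

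Represent all $n^2$ entries in this way, independently, and condition on the variables $u$. The entries are then independent and uniform on sets of size $N$. Let $A$ be the union of these sets, so that $N\leq|A|\leq n^2N$. The conditional probability that $\det X=t$ is at most $N^{-n^2}D_n(A,t)$. Since $1/(2p)\leq N\leq1/p$, the result follows from Theorem \ref{Main}.
\end{proof}

\end{document}
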